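\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\title{The fourth term in the class number formula for $\ZZ_p^d$-extensions}
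\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove an asymptotic formula with four terms for the torsion in the coinvariants of an arbitrary finitely generated module over the Iwasawa algebra of $\ZZ_p^d$, and we show that for such modules a fifth term need not exist. We deduce a formula with error $O(p^{(d-2)n})$ for the exponent of $p$ in the class number of the $n$-th layer of any $\ZZ_p^d$-extension of a number field. This improves the formulas of Cuoco--Monsky and of Monsky for every $d\geq 2$, and establishes the existence and rationality of the fourth coefficient in the growth law conjectured by Greenberg.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Iwa59}, Iwasawa showed that the exponent $e_n$ of $p$ in the class number of the $n$-th layer of a $\ZZ_p$-extension is $\mu p^n+\lambda n+\nu$ for large $n$. Greenberg conjectured that in a $\ZZ_p^d$-extension, $e_n$ is eventually a polynomial in $p^n$ and $n$, of total degree at most $d$ and of degree at most $1$ in $n$ (see \cite[\S 7]{CM81}). In decreasing order of size, the monomials of such a polynomial are
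\[
p^{dn},\quad np^{(d-1)n},\quad p^{(d-1)n},\quad np^{(d-2)n},\quad p^{(d-2)n},\quad\dots
\]
Cuoco and Monsky obtained the first two terms in \cite{CM81}.

In \cite{Mon89}, Monsky used Hilbert--Kunz theory \cite{Mon83} to obtain the third term, with a real coefficient and with error $O(np^{(d-2)n})$. This error has exactly the size of the fourth monomial. To our knowledge it is the best general estimate in the literature, and the existence of a fourth coefficient has remained open. The analogue of the whole conjecture is known for function fields \cite{Wan19}, for graphs \cite{DV23}, and for towers of rational homology spheres branched over a link \cite{TU25}. In those cases the class number is essentially a product of values of power series, to which the results of \cite{Mon81} apply; for number fields, pseudo-null modules also contribute. Recent related work includes Kataoka's description of the class groups of the layers by means of a single module \cite{Kat26}.

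In this paper, we prove that the fourth coefficient exists and is rational for every $\ZZ_p^d$-extension, with no hypothesis on $p$, on the ramification or on the Iwasawa module. We obtain this from a theorem on arbitrary modules, for which we determine exactly how many terms of the polynomial exist in general.

Let $\Gamma\simeq\ZZ_p^d$ and $\Lambda=\ZZ_p[[\Gamma]]$. Throughout the paper $q=p^n$, and $\Lambda$-modules are finitely generated. Let $I_n$ be the ideal generated by the $\gamma^q-1$ for $\gamma\in\Gamma$. For a $\Lambda$-module $Y$ we put $Y_n=Y/I_nY$, and we denote by $p^{t_n(Y)}$ the order of the torsion subgroup of $Y_n$. A module will be called \emph{elementary} if it is a finite direct sum of a reflexive module and of modules $\Lambda/(f^k)$ with $f$ irreducible. Every module admits a pseudo-isomorphism to an elementary one. In sections \ref{sec_null} and \ref{sec_comparison} we measure the effect of such a map:

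\begin{introthm}\label{thmA}
Suppose $d\geq 3$, and let $Y\to E$ be a pseudo-isomorphism with $E$ elementary. There are $\alpha\in\RR$ and $\beta\in\ZZ$ such that
\[
t_n(Y)-t_n(E)=\alpha q^{d-1}+\beta nq^{d-2}+O(q^{d-2}).
\]
\end{introthm}

The proof is a d\'evissage of the cone of $Y\to E$ along the primes of height $2$. The primes containing $p$ are treated with the Frobenius argument of \cite{Mon83}. The main difficulty comes from the other primes, whose contribution has the size of Monsky's error term. We distribute this contribution among the irreducible components of the reduction modulo $p$. A component which is a formal subtorus gives an integer multiple of $nq^{d-2}$, and any other component gives $O(q^{d-2})$.

Together with a computation for elementary modules (section \ref{sec_elementary}), this yields our main result:

\begin{introthm}[Four-term formula]\label{thmB}
Suppose $d\geq2$. For every $\Lambda$-module $Y$ there are integers $\mu,\lambda\geq0$, a real number $\alpha$ and a rational number $\beta$ such that
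\begin{equation}\label{expansion}
t_n(Y)=\mu q^d+\lambda nq^{d-1}+\alpha q^{d-1}+\beta nq^{d-2}+O(q^{d-2}).
\end{equation}
For every $p$ and every $d\geq 2$, there is a module $Y$ for which the error term divided by $q^{d-2}$ has no limit.
\end{introthm}

Neither $Y$ nor the groups $Y_n$ are assumed to be torsion. In section \ref{sec_explicit} we compute $\beta$ for a class of pseudo-null modules in terms of the second Chern class of \cite{BCG20}. The applications are given in section \ref{sec_class}:

\begin{introcor}[Class number formula]\label{corC}
Let $K_\infty/K$ be a $\ZZ_p^d$-extension of a number field, with $d\geq2$, and let $p^{e_n}$ be the order of the $p$-class group of its $n$-th layer $K_n$. There are integers $m_0,l_0\geq 0$, a real number $\alpha$ and a rational number $\beta$ such that
\[
e_n=m_0p^{dn}+l_0np^{(d-1)n}+\alpha p^{(d-1)n}+\beta np^{(d-2)n}+O(p^{(d-2)n}).
\]
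\end{introcor}

\begin{introcor}\label{corD}
For $d\geq 2$, a formula of the shape \eqref{expansion} holds for the exponent of $p$ in the order of each of the following groups:
\begin{itemize}
\item $K_{2i}(\mathcal O_{K_n})$, for $p$ odd, $i\geq1$ and $K_n$ as above;
\item the torsion subgroup of $H_i(W_n,\ZZ)$, where $W$ is a finite connected CW complex with a homomorphism $\pi_1(W)\to\Gamma$ of dense image, and $W_n$ is the associated cover with group $\Gamma/\Gamma^q$.
\end{itemize}
\end{introcor}

The first three coefficients in Corollary \ref{corC} are necessarily those of \cite{CM81} and \cite{Mon89}. We do not decide Greenberg's conjecture itself, and we do not show that $\alpha$ is rational. By the last assertion of Theorem \ref{thmB}, a fifth term cannot be obtained from a statement valid for all $\Lambda$-modules.

\section{Homology of the finite layers}\label{sec_layers}

Statements involving $n$ are meant for large $n$, and implied constants may depend on everything except $n$. We write $\ell$ for length over $\ZZ_p$, and $v$ for the valuation of $\overline{\QQ}_p$ with $v(p)=1$.

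A \emph{summand} of $\Gamma$ is a closed subgroup which is a direct factor. For a closed subgroup $H$, put $\Lambda(H)=\ZZ_p[[H]]$ and $\Omega(H)=\FF_p[[H]]$, and let $I_n(H)\subset\Lambda$ be the ideal generated by the $h^q-1$ for $h\in H$. We denote by $\varphi$ the endomorphism $\gamma\mapsto\gamma^p$ of $\Lambda$. If $\qq$ is a prime of $\Lambda$ containing $p$, then
\[
H_\qq:=\{\gamma\in\Gamma:\gamma-1\in\qq\}
\]
is a summand, since $\gamma^p-1\equiv(\gamma-1)^p$ modulo $p$. It equals $\Gamma$ only if $\qq$ is maximal.

For a module or a bounded complex $M$, put
\[
T_i(M):=\Tor_i^\Lambda(M,\Lambda_n).
\]
These groups depend on $n$. They are the Koszul homology groups of $\gamma_1^q-1,\dots,\gamma_d^q-1$ on $M$, for any basis $(\gamma_j)$ of $\Gamma$.

For a finitely generated $\ZZ_p$-module $A$ and an integer $C\geq1$, let $t(A)$ be the length of the torsion of $A$, and put
\[
s_C(A):=\ell(A/q^CA)=\ell(A[q^C])+Cn\rank A.
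\]
The function $s_C$ does not increase on passing to a subquotient, it is subadditive in short exact sequences, and $s_C\leq Cs_1$. If $q^C$ kills the torsion of $A$, then
\begin{equation}\label{t_from_s}
t(A)=2s_C(A)-s_{2C}(A).
\end{equation}

\paragraph{Values of power series}
In this paragraph and the next, $d$ is arbitrary; we will also apply the results to summands of $\Gamma$. Let $\widehat\Gamma$ be the group of characters of finite order of $\Gamma$ with values in $\overline{\QQ}_p^\times$, and let $\widehat\Gamma_n$ be its $q$-torsion. A \emph{flat} of codimension $c$ is a set $F=\{\chi\in\widehat\Gamma:\chi|_H=\psi\}$, where $H$ is a summand of rank $c$ and $\psi\in\widehat H$. It has at most $q^{d-c}$ points in $\widehat\Gamma_n$. If $\Gamma=H\times\Gamma'$, restriction to $F$ is a surjection $\Lambda\to\ZZ_p[\psi][[\Gamma']]$. Its kernel $\pp_F$ is a prime of height $c$, and consists of the elements vanishing on $F$. For $c=1$ we have $\pp_F=(\Phi(\gamma))$, where $\gamma$ generates $H$ and $\Phi$ is a cyclotomic polynomial of order $p^m$, $m\geq0$. The intersection of two flats is a finite union of flats.

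The following lemma goes back to \cite[\S2]{Mon81}; see also \cite{Ser18}. We include a proof.

\begin{lem}\label{flats}
Let $\mathfrak o$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\varpi$, and let $f\in\mathfrak o[[\Gamma]]$.
\begin{enumerate}[label=\alph*.]
\item If $\varpi\nmid f$ and $\varepsilon>0$, the characters $\chi$ with $v(f(\chi))\geq\varepsilon$ lie in finitely many flats of codimension $1$.
\item The zero set $Z(f)\subset\widehat\Gamma$ is a finite union of flats, and $v(f(\chi))$ is bounded outside $Z(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove a.\ by induction on $d$, the set being empty for $d=0$. Every character has the form $\chi(\gamma)=\zeta^{\pi(\gamma)}$, for a surjection $\pi:\Gamma\to\ZZ_p$ and a root of unity $\zeta$ of order $p^s$. By compactness we may assume that $\pi\equiv\pi_0$ modulo $p^k$, where $\pi_0$ is given and $k$ is of our choice. Write $\Gamma=\ker(\pi_0)\times\langle\gamma\rangle$ and $f=\sum_jf_j(\gamma-1)^j$. Choose $J\geq1$ such that $f_0,\dots,f_J$ generate the ideal of all the $f_j$. Choose $k$ with $p^k>Je$, where $e$ is the ramification index of $\mathfrak o$.

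Put $\eta=v(\chi(\gamma)-1)=v(\zeta-1)$. After discarding finitely many $\chi$, we have $s>k$ and $J\eta<\varepsilon/2$. Let $\chi'$ be the restriction of $\chi$ to $\ker(\pi_0)$, and let $w=\min_{j\leq J}v(f_j(\chi'))$. The order of $\chi'$ divides $p^{s-k}$, so the finite values $v(f_j(\chi'))$ are integer multiples of $p^k\eta/e$. Hence the non-zero terms of $f(\chi)$ with $j\leq J$ have distinct valuations. If $w$ is finite, the least of these is at most $w+J\eta$, while the terms with $j>J$ have valuation at least $w+(J+1)\eta$. Thus $v(f(\chi))\leq w+J\eta$, and $v(f(\chi))\geq\varepsilon$ forces $w\geq\varepsilon/2$. One of $f_0,\dots,f_J$ is not divisible by $\varpi$, and we apply the induction hypothesis to it.

For b., we may assume $f\neq0$, and then $\varpi\nmid f$. Apply a.\ with $\varepsilon=1$, restrict $f$ to each of the resulting flats, and use induction on $d$.
\end{proof}

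For $0\neq f\in\Lambda$, let $m_0(f)$ be the exponent of $p$ in $f$. Let $l_0(f)$ be the number of prime factors of the form $\gamma-1$, with $\gamma\in\Gamma\setminus\Gamma^p$, of the image of $p^{-m_0(f)}f$ in $\Omega(\Gamma)$, counted with multiplicity. Put
\[
\Sigma_n(f):=\sum_{\chi\in\widehat\Gamma_n\setminus Z(f)}v(f(\chi)).
\]

\begin{thm}[{\cite[Thm.~5.6]{Mon81}, \cite[Thm.~1.7]{CM81}}]\label{monsky}
Let $d\geq1$. For large $n$, $\Sigma_n(f)$ is a polynomial in $q$ and $n$ with rational coefficients, of total degree at most $d$ and of degree at most $1$ in $n$. Moreover
\[
\Sigma_n(f)=\big(m_0(f)q+l_0(f)n+O(1)\big)q^{d-1}.
\]
\end{thm}

In particular, for $g\in\Lambda\setminus p\Lambda$ we have
\begin{equation}\label{small_sum}
\sum_{\chi\in\widehat\Gamma_n}\min\big(1,v(g(\chi))\big)=O(nq^{d-1}).
\end{equation}

\paragraph{First bounds}

\begin{lem}\label{exponent}
For every module $M$ there is $C$ such that $q^C$ kills the torsion of $M_n$ for all $n\geq1$.
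\end{lem}

\begin{proof}
The quotient of the maximal order $\prod\ZZ_p[\chi]$ by $\Lambda_n$ is killed by $q^d$, and so is the kernel of $M_n\to\prod M\otimes_\Lambda\ZZ_p[\chi]$. Fix a presentation matrix of $M$. The torsion of $M\otimes_\Lambda\ZZ_p[\chi]$ is killed by the value at $\chi$ of any largest minor which does not vanish at $\chi$. These values have bounded valuation by Lemma \ref{flats}.b.
\end{proof}

\begin{lem}\label{normalization}
Suppose $\dim M/pM\leq e\leq d$, and let $H$ be a summand of rank $d-e$. Then $H$ has a complement $\Gamma'$ such that $M$ is finitely generated over $\Lambda(\Gamma')$.
\end{lem}

\begin{proof}
Start from a basis $\gamma_1,\dots,\gamma_e$ of any complement. A coset of $\Gamma^p$ is not covered by finitely many proper summands $H_\qq$. We can therefore modify the $\gamma_i$ successively by elements of $\Gamma^p$ so that $\gamma_i-1$ avoids those minimal primes of $M/(p,\gamma_1-1,\dots,\gamma_{i-1}-1)M$ which are not maximal. The $\gamma_i$ still span a complement of $H$. The module $M/(p,\gamma_1-1,\dots,\gamma_e-1)M$ is finite, and Nakayama's lemma applies.
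\end{proof}

\begin{lem}\label{size}
If $\dim M\leq e$, then $s_1(T_i(M))=O(q^e)$ for all $i$.
\end{lem}

\begin{proof}
Suppose first that $pM=0$; this case is familiar from Hilbert--Kunz theory (compare \cite{Sei89}). We may assume $e\leq d$, and choose $\Gamma'$ as in Lemma \ref{normalization}. A finite free resolution over $\Omega(\Gamma')$ shows that the Koszul homology of $\gamma_1^q-1,\dots,\gamma_e^q-1$ on $M$ has length $O(q^e)$. Adding one more element to a Koszul complex at most doubles the total length of its homology.

In general, by a prime filtration we are left with $M=\Lambda/\pp$ and $p\notin\pp$. Then $T_i(M)/p$ embeds in $T_i(M/pM)$. So $T_i(M)$ has $O(q^{e-1})$ generators over $\ZZ_p$, and $s_1(T_i(M))=O(nq^{e-1})$.
\end{proof}

\paragraph{D\'evissage modulo negligible sequences}
From now on, unless otherwise stated, $d\geq3$ and
\[
r:=d-2.
\]
Thus $\Lambda$ has dimension $r+3$, and a module is pseudo-null if it has dimension at most $r+1$.

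\begin{defi}
A sequence $(A_n)$ of finitely generated $\ZZ_p$-modules is \emph{negligible} if $s_1(A_n)=O(q^r)$. We write $A_n\approx A'_n$ if the two sequences are joined by a finite chain of homomorphisms, in either direction, with negligible kernels and cokernels.
\end{defi}

Negligible sequences are stable under subquotients and extensions, and free modules of rank $O(q^{r-1})$ are negligible. If $A_n\approx A'_n$, the snake lemma gives $A_n/q^C\approx A'_n/q^C$ and $A_n[q^C]\approx A'_n[q^C]$. In particular $s_C(A_n)=s_C(A'_n)+O(q^r)$. If moreover a fixed power of $q$ kills the torsion of both sequences, then $t(A_n)=t(A'_n)+O(q^r)$ by \eqref{t_from_s}.

A map $M\to M'$ is an \emph{isomorphism in codimension $2$} if its kernel and cokernel have dimension at most $r$. By Lemmas \ref{size} and \ref{exponent}, we then have
\begin{equation}\label{codim_two}
T_i(M)\approx T_i(M'),\qquad t_n(M)=t_n(M')+O(q^r).
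\end{equation}

\begin{lem}\label{flatness}
Let $\Gamma=H\times\Gamma'$, and let $N_\bullet$ be a bounded complex of $\Lambda$-modules which are finitely generated over $\Lambda(\Gamma')$. Suppose that either $\Gamma'$ has rank $r$, or $\Gamma'$ has rank $r+1$ and the $N_j$ are killed by a power of $p$. Put $\overline N_j=N_j/I_n(\Gamma')N_j$. Let $P_\bullet$ be the Koszul complex on $\overline N_\bullet$ of the elements $\sigma^q-1$, for $\sigma$ in a basis of $H$. Then the natural map $T_i(N_\bullet)\to H_i(P_\bullet)$ has negligible kernel and cokernel. If $\Gamma'$ has rank $r$, then also $t(\overline N_j)=O(q^r)$.
\end{lem}

\begin{proof}
Over $\Lambda(\Gamma')$, each $N_j$ has a filtration whose graded pieces either have dimension at most $r$, or are equal to $\Lambda(\Gamma')$ in the first case and to $\Omega(\Gamma')$ in the second. By Lemma \ref{size} for $\Gamma'$, the higher Koszul homology of $N_j$ with respect to the generators of $I_n(\Gamma')$ is negligible. The spectral sequence of the double complex gives the first claim. In the first case, $N_j$ contains a free $\Lambda(\Gamma')$-module with quotient of dimension at most $r$. Hence $\overline N_j\approx A_n$ with $A_n$ torsion-free, and we conclude by Lemma \ref{exponent} for $\Gamma'$.
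\end{proof}

\section{Elementary modules}\label{sec_elementary}

\subsection{Computing the homology}

We identify $T_1(M)$ with the kernel of $I_n\otimes_\Lambda M\to M$. Given $m\geq0$, we put
\[
\nu_n(\gamma):=\sum_{0\leq j<p^{n-m}}\gamma^{jp^m},\qquad\text{so that}\qquad(\gamma^{p^m}-1)\nu_n(\gamma)=\gamma^q-1.
\]

\begin{defi}
Let $H$ be a summand of rank $1$ or $2$, with basis $\gamma$ or $(\sigma,\tau)$. A \emph{standard class with direction $H$} is a sequence $z_n\in T_1(M)$ such that, for some $m$ and some $a,b\in M$ independent of $n$, the element $z_n$ is killed by $I_m(H)$ and equals, respectively,
\[
(\gamma^q-1)\otimes a\qquad\text{or}\qquad(\sigma^q-1)\otimes\nu_n(\tau)a+(\tau^q-1)\otimes\nu_n(\sigma)b.
\]
\end{defi}

A homomorphism of modules sends standard classes to standard classes.

\begin{prop}\label{elementary}
Let $E$ be an elementary module.
\begin{enumerate}[label=\alph*.]
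\item Formula \eqref{expansion} holds for $E$, with integers $\mu,\lambda\geq0$ and with $\alpha,\beta\in\QQ$.
\item The quotient of $T_1(E)$ by the submodule generated by finitely many suitable standard classes is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
We treat each summand separately. For $E=\Lambda/(f)$, the group $T_1(E)$ is isomorphic to the annihilator $\Lambda_n[f]$, through $w\mapsto fw\otimes1$.

\paragraph{Case of a reflexive module}
We claim that $\Tor_3^\Lambda(M,\Lambda_n/q^C)$ has length $O(q^r)$ for every module $M$ and every $C$. We may assume $M=\Lambda/\pp$, and we use the exact sequences
\begin{equation}\label{coefficients}
0\to T_i(M)/q^C\to\Tor_i^\Lambda(M,\Lambda_n/q^C)\to T_{i-1}(M)[q^C]\to0.
\end{equation}
If $\pp$ has height at least $3$, Lemma \ref{size} applies. If $\pp$ has height at most $1$, or has height $2$ and contains $p$, then $M$ has projective dimension at most $2$. In the remaining case $\dim M/pM=r$. By Lemmas \ref{normalization} and \ref{flatness}, $T_3(M)$ is negligible and $T_2(M)\approx A_n$ for a submodule $A_n$ of $\overline M$, whose torsion has length $O(q^r)$. This proves the claim.

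A reflexive module $E$ is a second syzygy, so $\Tor_1^\Lambda(E,\Lambda_n/q^C)$ has length $O(q^r)$. By \eqref{coefficients} and Lemma \ref{exponent}, $T_1(E)$ is negligible and $t_n(E)=O(q^r)$.

\paragraph{Case of a cyclotomic divisor}
Let $E=\Lambda/(\Phi(\gamma)^k)$, where $(\Phi(\gamma))$ is the prime of a flat of codimension $1$. The torsion of $E_n$ is $\Phi(\gamma)E_n$. It is a sum of $q^{d-1}$ copies of $\ZZ_p[X]/(\Phi^{k-1},(X^q-1)/\Phi)$, whence
\[
t_n(E)=(k-1)q^{d-1}\sum_{\Phi(\zeta)=0}\big(n-v(\Phi'(\zeta))\big).
\]
Since $\Lambda_n$ is reduced, the annihilator of $\Phi(\gamma)^k$ is generated by $(\gamma^q-1)/\Phi(\gamma)$. This element corresponds to the standard class $(\gamma^q-1)\otimes\Phi(\gamma)^{k-1}$.

\paragraph{Case of the other divisors}
Let $E=\Lambda/(f)$, where $Z=Z(f)$ contains no flat of codimension $1$. By Lemma \ref{flats} we can write
\[
Z=Z_0\cup\bigcup_HZ_H,\qquad Z_H=\{\chi:\chi|_H\in\Psi_H\}.
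\]
Here $Z_0$ is a finite union of flats of codimension at least $3$, the group $H$ runs over finitely many distinct summands of rank $2$, and $\Psi_H$ is a finite Galois-stable subset of $\widehat H$. Choose $m$ such that $p^m$ kills all the $\Psi_H$. Let $\mathfrak z$ and $\mathfrak z_H$ be the ideals of elements of $\Lambda$ vanishing on $Z$ and on $Z_H$.

View $\Lambda_n$ as a ring of functions on $\widehat\Gamma_n$. Let $S$ and $S_H$ be its images under restriction to $Z$ and to $Z_H$, and let $J=\ker(\Lambda_n\to S)$. The ideal $W=\Lambda_n[f]$ consists of the elements supported on $Z$. Multiplication by $f$ on $0\to J\to\Lambda_n\to S\to0$ gives the exact sequence
\[
0\to W\to S\to J/fJ\to E_n\to S\to0.
\]
As $S$ is torsion-free and $\ell(J/fJ)=\Sigma_n(f)$, we obtain
\begin{equation}\label{congruence}
t_n(E)=\Sigma_n(f)-\ell(S/W).
\end{equation}

Let $w_H\in\ZZ_p[H]$ lift the element of $\ZZ_p[H/H^{p^m}]$ which is $p^{2m}$ times the idempotent of $\Psi_H$. For a basis $\sigma,\tau$ of $H$, put $w_{H,n}=\nu_n(\sigma)\nu_n(\tau)w_H$. On $\widehat\Gamma_n$, this function is $q^2$ times the characteristic function of $Z_H$. The product $fw_H$ vanishes at every character trivial on $H^{p^m}$, so $fw_H=a(\sigma^{p^m}-1)+b(\tau^{p^m}-1)$ with $a,b\in\Lambda$. It follows that $w_{H,n}\in W$ corresponds to a standard class with direction $H$. Let $W'\subset W$ be the ideal generated by the $w_{H,n}$.

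By prime avoidance, choose $g_H\in\Lambda$ vanishing on $Z_0$ and on the $Z_{H'}$ for $H'\neq H$, but not identically on any of the flats of codimension $2$ which make up $Z_H$. For $x\in W$, the element $g_Hx$ is supported on $Z_H$. It is thus fixed by $H^{p^m}$, and has the form $\nu_n(\sigma)\nu_n(\tau)y$. Therefore $p^{2m}g_Hx=w_Hg_Hx=w_{H,n}y$. With $g=p^{2m}\sum_Hg_H$, we get $gW\subset W'$ and $\dim\Lambda/(\mathfrak z,g)\leq r$. The perfect pairing on $\Lambda_n$ given by the coefficient of $1$ in a product identifies $W$ with the $\ZZ_p$-dual of $S$. Hence
\[
s_1(W/W')\leq\ell\big(W/(g,q)W\big)=\ell\big(S/(g,q)S\big)=O(q^r)
\]
by Lemma \ref{size}. This proves b.

The map $S\to\bigoplus S_H$ has a free kernel of rank $O(q^{r-1})$. Its cokernel is negligible, since the cokernel of $\Lambda\to\bigoplus\Lambda/\mathfrak z_H$ has dimension at most $r$. The elements of $\bigoplus S_H$ supported on the union of the $Z_H\cap Z_{H'}$, for $H\neq H'$, form a free module of rank $O(q^{r-1})$. Modulo this module, the image of $W'$ coincides with $\bigoplus q^2S_H$. Thus $S/W\approx\bigoplus S_H/q^2S_H$. Both sides are killed by $q^d$, so
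\[
\ell(S/W)=2nq^r\sum_H|\Psi_H|+O(q^r).
\]
Now a.\ follows from \eqref{congruence} and Theorem \ref{monsky}.
\end{proof}

\subsection{The torsion subgroup}

\begin{prop}\label{torsion}
Let $M$ be elementary or pseudo-null, and let $U_n(M)$ be the torsion subgroup of $M_n$. There is a submodule $M^\circ\subset M$ whose image $A_n$ in $M_n$ has the following property: both $(A_n+U_n(M))/A_n$ and $(A_n+U_n(M))/U_n(M)$ are negligible.
\end{prop}

\begin{proof}
By the previous proof, we can take $M^\circ=0$ if $M$ is reflexive, and $M^\circ=\Phi(\gamma)M$ if $M=\Lambda/(\Phi(\gamma)^k)$. In the remaining cases, Lemma \ref{flats} shows that the common zeros of the annihilator of $M$ form a finite union of flats of codimension at least $2$. Let $\pp_1,\dots,\pp_s$ be the distinct primes of those of codimension $2$, and put
\[
M^\circ=\ker\Big(M\to\bigoplus_iM\otimes_\Lambda\kappa(\pp_i)\Big).
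\]
The module $M/M^\circ$ is isomorphic in codimension $2$ to a direct sum of modules $\Lambda/\pp_i$, whose coinvariants are torsion-free. So $t_n(M/M^\circ)=O(q^r)$ by \eqref{codim_two}, and the first quotient is negligible.

For each $i$ there is $g_i\notin\pp_i$ with $g_iM^\circ\subset\pp_iM$. Hence $M^\circ$ has zero image in $M\otimes_\Lambda\QQ_p(\chi)$ for all but $O(q^{r-1})$ characters $\chi\in\widehat\Gamma_n$. The second quotient is therefore free of rank $O(q^{r-1})$.
\end{proof}

\section{Pseudo-null complexes}\label{sec_null}

\subsection{Modules killed by a power of \texorpdfstring{$p$}{p}}

For modules killed by $p$, the next lemma is a case of Monsky's theorem on the Hilbert--Kunz function \cite{Mon83}. We follow his argument.

\begin{lem}\label{hilbert_kunz}
Let $\pp$ be a prime of height $2$ containing $p$, and let $N$ be killed by $\pp^k$. Then $\ell(N_n)=\alpha q^{r+1}+O(q^r)$ for some $\alpha\in\RR$.
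\end{lem}

\begin{proof}
Let $\varphi^j_*N$ be $N$ with $\Lambda$ acting through $\varphi^j$. It is finitely generated and supported on $V(\pp)$, and $(\varphi_*^jN)_n=N_{n+j}$. Let $\mathcal C$ be a Cohen ring of $\kappa=\kappa(\pp)$. Choose a map $\mathcal C\to A:=\Lambda_\pp/\pp^k\Lambda_\pp$ inducing the identity on $\kappa$, and a lift $\varphi':\mathcal C\to\mathcal C$ of Frobenius \cite[\S29]{Mat86}. The ring $\mathcal C$ is free over $\varphi'(\mathcal C)$ of rank $[\kappa:\kappa^p]=p^{r+1}$, and $N_\pp$ is a direct sum of modules $\mathcal C/p^e$. So there is an additive isomorphism $\theta:N_\pp\to N_\pp^{\oplus p^{r+1}}$ with $\theta(\varphi'(c)y)=c\,\theta(y)$ for $c\in\mathcal C$.

Let $x\in\Lambda$. By Dwork's lemma there are $x_i\in\Lambda$ with $\varphi^j(x)=\sum_{i\leq j}p^ix_i^{p^{j-i}}$ for all $j$. Choose $c_i\in\mathcal C$ with the same image in $\kappa$ as $x_i$. In $A$ and in $\mathcal C/p^k$, the $p^k$-th power of an element depends only on its image in $\kappa$. Fix $j\geq2k$. Then $\varphi^j(x)$ acts on $N_\pp$ as $c=\sum_{i<k}p^ic_i^{p^{j-i}}$, and $\varphi^{j+1}(x)$ acts as $\varphi'(c)$. Thus $\theta$ is an isomorphism between the localizations at $\pp$ of $\varphi_*^{j+1}N$ and of $(\varphi_*^jN)^{\oplus p^{r+1}}$.

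Clearing denominators gives an isomorphism in codimension $2$ between these two modules. By \eqref{codim_two}, $\ell(N_{n+1})=p^{r+1}\ell(N_n)+O(q^r)$. Hence $\ell(N_n)/q^{r+1}$ converges, with error $O(1/q)$.
\end{proof}

\subsection{Growth of the first homology group}

\begin{thm}\label{null}
Let $N_\bullet=[N_1\xrightarrow{u}N_0]$ be a complex of pseudo-null modules in homological degrees $1$ and $0$. Let $D_n$ be the quotient of $T_1(N_\bullet)$ by the submodule generated by the images of finitely many standard classes of $T_1(N_0)$. For every sufficiently large $C$ there are $\alpha\in\RR$ and $\beta\in\ZZ$ such that
\[
s_C(D_n)=\alpha q^{r+1}+\beta nq^r+O(q^r).
\]
\end{thm}

\begin{proof}
For a pseudo-null module $N$ and a prime $\pp$ of height $2$, let $N^{(\pp)}$ be the image of $N$ in $N_\pp$. The natural map $N\to\bigoplus_\pp N^{(\pp)}$ is an isomorphism in codimension $2$. Therefore $T_1(N_\bullet)\approx\bigoplus_\pp T_1(N_\bullet^{(\pp)})$. The sum is finite, and we choose $k$ such that $\pp^k$ kills $N_\bullet^{(\pp)}$ for each $\pp$ in it. The cokernel of $\Lambda\to\bigoplus_\pp\Lambda/\pp^k$ has dimension at most $r$. So the submodule generated by a standard class differs negligibly from the submodule generated by all its components. We may thus assume that $N_\bullet$ is killed by $\pp^k$, for a single prime $\pp$ of height $2$.

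Suppose that $p\in\pp$. Then $H_\pp$ has rank at most $1$. A standard class whose direction is not contained in $H_\pp$ is killed by $\pp^k$ and by some $\delta^{p^m}-1\notin\pp$. By Lemma \ref{size} it generates a negligible submodule, so we may discard it.

\paragraph{Case where $p\in\pp$ and $H_\pp$ is trivial}
No standard class remains. Write $\pp=(p,f)$. The groups $T_i(\Lambda/\pp)$ are the homology of multiplication by $f$ on $\FF_p[\Gamma/\Gamma^q]$. They vanish for $i\geq2$ and have equal lengths for $i=0,1$. By a prime filtration and Lemma \ref{size}, every module $N$ killed by $\pp^k$ satisfies $\ell(T_i(N))=O(q^r)$ for $i\geq2$, and $\ell(T_1(N))=\ell(N_n)+O(q^r)$. The exact sequence
\[
T_2(\coker u)\to(\ker u)_n\to T_1(N_\bullet)\to T_1(\coker u)\to0
\]
and Lemma \ref{hilbert_kunz} give the result, with $\beta=0$.

\paragraph{Case where $p\in\pp$ and $H_\pp$ has rank $1$}
Here $\pp=(p,\gamma-1)$, where $\gamma$ generates $H_\pp$, and $\gamma^q$ acts trivially on $N_\bullet$. Lemma \ref{flatness} with $H=H_\pp$ gives $T_1(N_\bullet)\approx\ker(u_n)\oplus\coker(u_n)$, where $u_n:(N_1)_n\to(N_0)_n$ is induced by $u$. The remaining standard classes map to the images in $\coker(u_n)$ of fixed elements of $N_0$. Let $N'$ be the quotient of $\coker u$ by these elements. Then
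\[
s_C(D_n)=\ell((N_1)_n)-\ell((N_0)_n)+\ell((\coker u)_n)+\ell(N'_n)+O(q^r),
\]
and Lemma \ref{hilbert_kunz} again gives the result with $\beta=0$.

\paragraph{Case where $p\notin\pp$: splitting the length}
Choose $f_1,f_2\in\pp^k$ such that $p,f_1,f_2$ is a regular sequence, and put $B=\Lambda/(f_1,f_2)$. The ring $B$ is Cohen--Macaulay of dimension $r+1$, and $N_\bullet$ is a complex of $B$-modules. The letter $\qq$ will run over the minimal primes of $pB$, also viewed as primes of $\Lambda$. They satisfy $\dim B/\qq=r$, so $H_\qq$ has rank at most $2$. Choose $b_\qq\in\qq$ outside the other minimal primes. After raising these elements to a power, we have $\prod_\qq b_\qq\in pB$. Put $b'_\qq=\prod_{\qq'\neq\qq}b_{\qq'}$.

Call a sequence $(A_n)$ of finite $B$-modules \emph{moderate} if it is killed by a fixed power $q^C$, and if
\[
\ell(A_n/g^{jn}A_n)=O(q^r)
\]
for every $j\geq1$ and every $g\in B$ lying in no $\qq$. Since $\ell(A/gA)=\ell(A[g])$ for finite $A$, moderate sequences are stable under subquotients and extensions. They include the negligible sequences of $B$-modules killed by $q^C$. If $\Gamma'$ is a summand of rank $r$ with $B$ finite over $\Lambda(\Gamma')$, then $B/(q^C,I_n(\Gamma'))$ is moderate. Indeed, Lemma \ref{size} for $\Gamma'$ gives
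\[
\ell\big(B/(q^C,g^{jn},I_n(\Gamma'))\big)\leq Cjn^2\,\ell\big(B/(p,g,I_n(\Gamma'))\big)=O(n^2q^{r-1}).
\]

For a moderate sequence killed by $q^C$, take $L=jn$ with $j\geq C$, and put
\[
\ell_\qq(A_n):=\ell(A_n/b_\qq^LA_n).
\]
We claim that the following statements hold up to $O(q^r)$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_\qq\ell_\qq(A_n)=\ell(A_n)$;
\item $\ell_\qq$ is independent of $j$ and additive in short exact sequences;
\item $\ell_\qq(A_n)=0$ if $A_n$ is killed by a fixed element $c\notin\qq$.
\end{enumerate}
For a finite $B$-module $A$ and $a,b\in B$, we have
\[
\ell(A/abA)\leq\ell(A/aA)+\ell(A/bA)\leq\ell(A/abA)+\ell(A/(a,b)A).
\]
The ideal $(b_\qq^L,(b'_\qq)^L)$ contains $(b_\qq+b'_\qq)^{2L}$, and $b_\qq+b'_\qq$ lies in no minimal prime of $pB$. We can therefore split off the factors of $\prod b_\qq^L$ one at a time, each with error $O(q^r)$. As this product kills $A_n$, we get (i). Each $\ell_\qq$ is non-decreasing in $j$ and subadditive, so (ii) follows from (i). For (iii), note that $b_\qq+cb'_\qq$ lies in no minimal prime of $pB$ and acts on $A_n$ as $b_\qq$.

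Now let $\Gamma=H\times\Gamma'$, with $\Gamma'$ of rank $r$ and $B$ finite over $\Lambda(\Gamma')$. By Lemma \ref{normalization}, $H$ can be any summand of rank $2$. The complex of Lemma \ref{flatness} has
\[
P_0=\overline N_0,\qquad P_1=\overline N_0^{\oplus2}\oplus\overline N_1,\qquad P_2=\overline N_0\oplus\overline N_1^{\oplus2}.
\]
Let $Q_n$ be the quotient of $P_1$ by the boundaries and by cycles representing the standard classes. Let $D'_n$ and $V_n$ be the kernel and the image of $Q_n\to P_0$. Then $D_n\approx D'_n$ through a $B$-linear map, and $P_0/V_n=M_n$ with $M=\coker u$. Take $C$ such that $q^C$ kills the torsion of $M_n$. We have exact sequences
\begin{gather*}
V_n[q^C]\to D'_n/q^C\to Q_n/q^C\to V_n/q^C\to0,\\
P_0[q^C]\to M_n[q^C]\to V_n/q^C\to P_0/q^C\to M_n/q^C\to0,\\
0\to M_n[q^C]\to M_n/q^C\xrightarrow{q^C}M_n/q^{2C}\to M_n/q^C\to0.
\end{gather*}
The groups $V_n[q^C]\subset P_0[q^C]$ are negligible by Lemma \ref{flatness}. Hence all the terms are moderate, as is $D_n/q^C$. By (ii),
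\begin{equation}\label{four_cokernels}
\ell_\qq(D_n/q^C)=\ell_\qq(Q_n/q^C)-\ell_\qq(P_0/q^C)-\ell_\qq(M_n/q^C)+\ell_\qq(M_n/q^{2C})+O(q^r).
\end{equation}
In view of (i), it remains to show for each $\qq$ that $\ell_\qq(D_n/q^C)=\beta_\qq nq^r+O(q^r)$ with $\beta_\qq\in\ZZ$. This quantity does not depend on the decomposition $H\times\Gamma'$, which we may therefore adapt to $\qq$.

\paragraph{Case of a component which is not a subtorus}
Suppose that $H_\qq$ has rank at most $1$. The image of $D'_n/q^C$ in $Q_n/q^C$ is killed by $I_n$, and is a subquotient of a fixed number of copies of $B/(q^C,I_n(\Gamma'))$. Lemma \ref{det_generic} gives $\ell_\qq(D_n/q^C)=O(q^r)$.

\paragraph{Case of a subtorus}
Suppose that $H_\qq$ has rank $2$, and take $H=H_\qq$, with basis $\sigma_1,\sigma_2$. By (ii) and (iii), we may discard the standard classes whose direction is not contained in $H$. For $h\in H$, write $h-1=c_1(\sigma_1-1)+c_2(\sigma_2-1)$ with $c_i\in\Lambda(H)$. Then
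\[
h^q-1=\varphi^n(c_1)(\sigma_1^q-1)+\varphi^n(c_2)(\sigma_2^q-1).
\]
So the remaining classes, as well as generators of the boundaries, are combinations of fixed vectors with coefficients in the ring $\mathcal A$ of Lemma \ref{det_torus}. Choose presentations of $N_0$ and $N_1$ over $B$. Each of the four modules on the right of \eqref{four_cokernels} then has the form $G(n)/I_n(\Gamma')G(n)$ considered in that lemma, with exponent $C$ or $2C$. The lemma gives the required estimate.
\end{proof}

\section{The four-term formula}

\subsection{Comparison with an elementary module}\label{sec_comparison}

\begin{proof}[Proof of Theorem \ref{thmA}]
Call a function of $n$ \emph{secondary} if it has the form $\alpha q^{r+1}+\beta nq^r+O(q^r)$ with $\alpha\in\RR$ and $\beta\in\ZZ$. If $N$ is pseudo-null, then $t_n(N)$ is secondary. This follows from Theorem \ref{null} for the complex $[N\to0]$, together with \eqref{t_from_s} and Lemma \ref{exponent}.

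Let $\mathfrak a$ be the annihilator of the direct sum of the kernel and cokernel of $Y\to E$. By the Artin--Rees lemma, $Y'=\mathfrak a^kY$ injects into $E$ for some $k\geq1$. The modules $N_1=Y/Y'$ and $N_0=E/Y'$ are pseudo-null. The map $[Y\to E]\to N_\bullet=[N_1\to N_0]$ is a quasi-isomorphism, and we have an exact sequence
\begin{equation}\label{fiber_product}
0\to Y\to E\oplus N_1\to N_0\to0.
\end{equation}

Let $\Delta_n=\ker(Y_n\to E_n)$. By the long exact sequence, $\Delta_n$ is the cokernel of $T_1(E)\to T_1(N_\bullet)$, and this map factors through $T_1(N_0)$. By Proposition \ref{elementary}.b and Theorem \ref{null}, $s_C(\Delta_n)$ is secondary for all large $C$. Since $\Delta_n\subset Y_n$, its torsion is killed by a fixed power of $q$. So $t(\Delta_n)$ is secondary by \eqref{t_from_s}.

We next compute the image of $U_n(Y)$ in $E_n$. Let $\chi\in\widehat\Gamma$. If $\mathfrak a$ vanishes at $\chi$, then $Y\to N_1$ becomes an isomorphism after tensoring with $\QQ_p(\chi)$. Otherwise $Y\to E$ does. Hence $Y_n\to E_n\oplus(N_1)_n$ has finite kernel. Let $A_n\subset(N_0)_n$ be the image of $U_n(N_1)$, and let $A'_n$ be the sum of $A_n$ and of the image of $U_n(E)$. By \eqref{fiber_product}, the image of $U_n(Y)$ in $E_n$ is the kernel of the surjection $U_n(E)\to A'_n/A_n$. As $A_n$ and $A'_n$ are finite, we obtain
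\[
t_n(Y)=t(\Delta_n)+t_n(E)-t\big((N_0)_n/A_n\big)+t\big((N_0)_n/A'_n\big).
\]

Let $N$ be the quotient of $N_0$ by the image of $N_1^\circ$, and let $N'$ be the quotient of $N$ by the image of $E^\circ$. Proposition \ref{torsion} gives $(N_0)_n/A_n\approx N_n$ and $(N_0)_n/A'_n\approx N'_n$. By Lemma \ref{exponent}, the torsion of these four groups is killed by a fixed power of $q$. Therefore
\[
t_n(Y)-t_n(E)=t(\Delta_n)-t_n(N)+t_n(N')+O(q^r),
\]
which is secondary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Every module admits a pseudo-isomorphism to an elementary module \cite[Ch.~V, \S1]{NSW08}. For $d\geq3$, formula \eqref{expansion} thus follows from Theorem \ref{thmA} and Proposition \ref{elementary}.a. For $d=2$, apply the case $d=3$ to $\widetilde Y=Y\otimes_\Lambda\ZZ_p[[\Gamma\times\ZZ_p]]$, which satisfies $t_n(\widetilde Y)=q\,t_n(Y)$.

For the last assertion we use a variant of Monsky's example of a periodic Hilbert--Kunz function \cite{Mon83}. Let $(\gamma_i)$ be a basis of $\Gamma$, and put
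\[
x=\gamma_1-1,\qquad y=\gamma_2-1,\qquad s=p^2+1,\qquad Y=\Lambda/(p,x^s-y^s).
\]
Write $q=sk+a$ with $0\leq a<s$. The ring $\FF_p[[x,y]]/(x^s-y^s)$ is free over $\FF_p[[y]]$ on $1,x,\dots,x^{s-1}$, and $x^q=x^ay^{sk}$ in it. The ideal $(x^q,y^q)$ is spanned by the $x^iy^q$ for $i<a$ and the $x^iy^{sk}$ for $a\leq i<s$. Hence
\[
t_n(Y)=\big(aq+(s-a)sk\big)q^{d-2}=sq^{d-1}-a(s-a)q^{d-2}.
\]
The number $a(s-a)$ is $p^2$ for even $n$ and $p(p^2-p+1)$ for odd $n$, and these values differ.
\end{proof}

\subsection{Explicit formula for the fourth coefficient}\label{sec_explicit}

The second Chern class of a pseudo-null module $Y$ is the cycle $\sum\length(Y_\pp)[\pp]$, taken over the primes of height $2$ \cite{BCG20}. For a summand $H$ of rank $2$, put $\qq_H=(p,I_0(H))$. The next proposition shows that $\beta$ counts the subtori in the reduction modulo $p$ of this cycle, as $l_0$ does for a divisor.

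\begin{prop}\label{explicit}
Suppose $d\geq3$. Let $Y$ be pseudo-null, with $\rank Y_n=O(q^{d-3})$. Then $\mu=\lambda=0$ and
\[
\beta=\sum_{\pp}\length(Y_\pp)\sum_H\length\big((\Lambda/(\pp,p))_{\qq_H}\big),
\]
where $\pp$ runs over the primes of height $2$ not containing $p$, and $H$ over the summands of rank $2$.
\end{prop}

\begin{proof}
For large $C$ we have $t_n(Y)=s_C(Y_n)+O(q^r)$. By \eqref{codim_two} and Lemma \ref{hilbert_kunz}, we may assume that $Y$ is non-zero and equal to $Y^{(\pp)}$, with $p\notin\pp$. Take $B$ as in the proof of Theorem \ref{null}. By Lemmas \ref{det_generic} and \ref{det_torus}, only the primes $\qq=\qq_H$ contribute to $s_C(Y_n)$. In the notation of the proof of Lemma \ref{det_torus}, the contribution of $\qq_H$ is $q^r$ times the length of $Y'/(q^C,I_n(H))Y'$, where $Y'=Y\otimes_BB_1$.

By \eqref{binomial}, $I_n(H)Y'=p^{n-m_1}I_{m_1}(H)Y'$. The hypothesis on the rank shows that $\pp$ is not the prime of a flat, so $\pp$ does not contain $I_{m_1}(H)$. Hence $Y'/I_{m_1}(H)Y'$ has finite length. For $C\geq2$, the length we want is therefore $n\rank_{\mathcal V}Y'+O(1)$. Finally, a prime filtration of $Y$ gives
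\[
\rank_{\mathcal V}Y'=\length(Y_\pp)\cdot\length\big((\Lambda/(\pp,p))_{\qq_H}\big).\qedhere
\]
\end{proof}

\section{Class numbers in \texorpdfstring{$\ZZ_p^d$}{Zpd}-extensions}\label{sec_class}

Let $K_\infty/K$ be a $\ZZ_p^d$-extension of a number field, with group $\Gamma$. Let $K_n$ be the fixed field of $\Gamma^q$, and let $\mathrm{Cl}_n$ be its $p$-class group. We need a single module which describes all the $\mathrm{Cl}_n$. Descriptions of this kind are studied in \cite{Kat26}; we give a direct construction.

\begin{prop}\label{class_module}
There is a $\Lambda$-module $Y$ such that $\mathrm{Cl}_n$ is isomorphic to the torsion subgroup of $Y_n$ for all $n$.
\end{prop}

\begin{proof}
Let $L_\infty$ be the maximal unramified abelian pro-$p$ extension of $K_\infty$. Put $G=\Gal(L_\infty/K)$, $G_n=\Gal(L_\infty/K_n)$ and $X=\Gal(L_\infty/K_\infty)$. The extension $L_\infty/K$ is unramified outside $p$, so the pro-$p$ group $G$ is topologically finitely generated. For each of the finitely many ramified places of $K$, choose an inertia group $J_i\subset G$. There is at least one such place, by the finiteness of the class number. Define $\mathcal Y$ by the exact sequence
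\[
0\to\mathcal Y\to\bigoplus_i\ZZ_p[[G/J_i]]\to\ZZ_p\to0.
\]
It is finitely generated over $\ZZ_p[[G]]$, so $Y=H_0(X,\mathcal Y)$ is finitely generated over $\Lambda$, and $Y_n=H_0(G_n,\mathcal Y)$. The homology sequence and Shapiro's lemma give the exact sequence
\[
\bigoplus_i\bigoplus_{g\in G_n\backslash G/J_i}(G_n\cap gJ_ig^{-1})^{\mathrm{ab}}\to G_n^{\mathrm{ab}}\to Y_n\to\bigoplus_i\ZZ_p[G_n\backslash G/J_i].
\]
The $p$-Hilbert class field of $K_n$ is contained in $L_\infty$. By class field theory, the cokernel of the first map is the finite group $\mathrm{Cl}_n$. The last term is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Apply Theorem \ref{thmB} to the module of Proposition \ref{class_module}.
\end{proof}

\begin{rmk}
Let $\Gamma_i$ be the image of $J_i$ in $\Gamma$. Passing to the limit gives an exact sequence $0\to X\to Y\to\bigoplus_i\ZZ_p[[\Gamma/\Gamma_i]]$. If every $\Gamma_i$ has rank at least $3$, then $e_n=t_n(X)+O(q^{d-2})$ by \eqref{codim_two}. If moreover $X$ satisfies the hypotheses of Proposition \ref{explicit}, that proposition computes the coefficient $\beta$ of Corollary \ref{corC} from the second Chern class of $X$.
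\end{rmk}

\begin{proof}[Proof of Corollary \ref{corD}]
For odd $p$, the $p$-part of the finite group $K_{2i}(\mathcal O_{K_n})$ is isomorphic to $H^2_{\text{\'et}}(\mathcal O_{K_n}[1/p],\ZZ_p(i+1))$ \cite[VI.8.2]{Wei13}. Let $Y$ be the limit of these groups under corestriction. The rings $\mathcal O_{K_n}[1/p]$ have $p$-cohomological dimension at most $2$, so $Y_n$ is the group at level $n$. By Nakayama's lemma $Y$ is finitely generated, and Theorem \ref{thmB} applies.

For the second statement, let $C_\bullet$ be the cellular chain complex of $W$ with coefficients in $\Lambda$, and put $Y=\coker(C_{i+1}\to C_i)$. Then $H_i(W_n,\ZZ_p)$ is the kernel of the map from $Y_n$ to the torsion-free group $(C_{i-1})_n$. It thus has the same torsion as $Y_n$, and Theorem \ref{thmB} applies again.
\end{proof}

\appendix
\section{Two determinant estimates}

We keep the setting of the case $p\notin\pp$ in the proof of Theorem \ref{null}. Fix a minimal prime $\qq$ of $pB$, and write $b=b_\qq$ and $b'=b'_\qq$. Let $\Gamma'$ be a summand of rank $r$ such that $B$ is finite over $\Lambda'=\Lambda(\Gamma')$. Since $B$ is Cohen--Macaulay, it is free over $\Lambda'$. Put $\overline B=B/I_n(\Gamma')B$, and $L=jn$ with $j\geq C$ fixed.

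We will extend scalars to the discrete valuation ring $R=\ZZ_p[x,y]_{(p)}$, which preserves lengths. The valuation $v$ extends to $\overline{\QQ}_p[x,y]$ as the minimum of the valuations of the coefficients. The cokernel of an injective endomorphism of a free $R$-module of finite rank has length equal to the valuation of its determinant.

\begin{lem}\label{det_generic}
Suppose that $H_\qq$ has rank at most $1$. Let $A_n$ be a subquotient of the $B$-module $(\overline B/q^C)^{\oplus a}$, with $a$ fixed, and suppose that $I_nA_n=0$. Then $\ell(A_n/b^LA_n)=O(q^r)$.
\end{lem}

\begin{proof}
The map $\Omega(\Gamma')\to B/\qq$ is injective, so $H_\qq\cap\Gamma'$ is trivial. Choose a summand $\Gamma''=\Gamma'\times\langle\gamma\rangle$ of rank $r+1$ which meets $H_\qq$ trivially. Then $\qq\cap\Lambda(\Gamma'')=(p,h)$, where $h$ is irreducible modulo $p$. By the choice of $\Gamma''$ we have $m_0(h)=l_0(h)=0$, so $\Sigma_n(h)=O(q^r)$ by Theorem \ref{monsky} for $\Gamma''$. Moreover, the restriction of $h$ to any flat of codimension $1$ is non-zero modulo the uniformizer. Applying Lemma \ref{flats}.a twice, we get for every $\varepsilon>0$
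\begin{equation}\label{few}
\#\{\psi\in\widehat{\Gamma''}_n:v(h(\psi))\geq\varepsilon\}=O(q^{r-1}).
\end{equation}
The product $hb'$ lies in every minimal prime of $pB$, so $(hb')^k\in pB$ for some $k\geq 1$. Put $\varepsilon=1/(2k)$. Since $\dim B/(p,b,b')<r$, the ideal $(p,b,b')$ contains some $g\in\Lambda'\setminus p\Lambda'$.

The module $(A_n/b^LA_n)\otimes R$ is killed by $\theta=\gamma^q-1+xb^L+yp^L$. If $P$ has finite length, a subquotient of $P$ killed by $\theta$ has length at most that of $P/\theta P$. Hence
\[
\ell(A_n/b^LA_n)\leq a\,v\big(\det(\theta\mid\overline B\otimes R)\big)=a\sum_{\chi\in\widehat{\Gamma'}_n}\sum_{\xi}\min\big(v(\gamma(\xi)^q-1),\,Lv(b(\xi)),\,L\big).
\]
Here $\xi$ runs over the points $B\to\overline{\QQ}_p$ above $\chi$. There are $\rank_{\Lambda'}B$ of them, counted with multiplicity, and their values are integral. At each point we have $v(b'(\xi))\geq\varepsilon$ or $v(h(\xi))\geq\varepsilon$.

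If $v(b'(\xi))\geq\varepsilon$, then $v(g(\chi))\geq\min(\varepsilon,v(b(\xi)))$. The term of $\xi$ is thus at most $L\varepsilon^{-1}\min(1,v(g(\chi)))$. By \eqref{small_sum} for $\Gamma'$, these points contribute $O(n^2q^{r-1})$.

If $v(h(\xi))\geq\varepsilon$, we bound the term of $\xi$ by $\sum_{\zeta^q=1}\min(L,v(\gamma(\xi)-\zeta))$. Let $\psi$ be the character of $\Gamma''$ which extends $\chi$ and sends $\gamma$ to $\zeta$. Since $\gamma(\xi)-\zeta$ divides $h(\xi)-h(\psi)$, we have $v(h(\psi))\geq\min(\varepsilon,v(\gamma(\xi)-\zeta))$. So the term of $\zeta$ is at most $v(h(\psi))$ when $v(h(\psi))<\varepsilon$, and it is at most $L$ otherwise. By \eqref{few}, these points contribute $O(\Sigma_n(h)+nq^{r-1})=O(q^r)$.
\end{proof}

\begin{lem}\label{det_torus}
Suppose that $H=H_\qq$ has rank $2$ and that $\Gamma=H\times\Gamma'$. Let $\mathcal A$ be the ring of sequences in $\Lambda$ generated by the constants, by $(q)_n$, by the $(\nu_n(h))_n$ for $h\in H$ and any $m$, and by the $(\varphi^n(c))_n$ for $c\in\Lambda(H)$. Let $G(n)$ be the quotient of $(B/q^C)^{\oplus a}$ by finitely many vectors with coordinates in $\mathcal A$.

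Then the length $c_n$ of $G(n)_\qq$ has the form $\beta n+\beta'$ with $\beta,\beta'\in\ZZ$. If $j$ is large enough, we have
\[
\ell\big(G(n)/(b^L,I_n(\Gamma'))G(n)\big)=c_nq^r+O(q^r).
\]
\end{lem}

\begin{proof}
Let $\mathcal V$ be the completion of $\Lambda'_{(p)}$. It is a discrete valuation ring with uniformizer $p$. Its residue field is the fraction field $\kappa$ of $\Omega(\Gamma')=B/\qq$. We have $B\otimes_{\Lambda'}\mathcal V=B_1\times B_2$, where $B_1$ is the completion of $B_\qq$. Both factors are free over $\mathcal V$. The element $b$ lies in $pB_1$ and is a unit in $B_2$.

\emph{The length at $\qq$.} The ideal $I_0(H)$ is nilpotent in $B_1/p$. We can thus choose $m_1$, at least as large as the finitely many $m$ which occur, such that $w=h^{p^{m_1}}\in1+p^2B_1$ for all $h\in H$. Put $z=p^{n-m_1}$. Then $h^q=w^z$, and
\begin{equation}\label{binomial}
1+w+\dots+w^{z-1}=\sum_{i\geq1}\binom zi(w-1)^{i-1}.
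\end{equation}
For $i\geq2$ the elements $(w-1)^{i-1}/i!$ lie in $pB_1$ and tend to $0$. So the right-hand side is the value of a fixed power series in $z(1+pB_1[[z]])$. It follows that $q$, $\nu_n(h)$ and $h^q-1$ are values of fixed power series in $zB_1[[z]]$. By substitution, $\varphi^n(c)$ is the value of a fixed power series in $B_1[[z]]$.

Write the relations of $G(n)$, including those which come from $q^C$, as the columns of a matrix over $\Lambda'$. Their projections to $B_1^{\oplus a}$ form a matrix with entries in $\mathcal V[[z]]$, and $c_n$ is the least valuation of a maximal minor at $z=p^{n-m_1}$. A minor which is not the zero series has the form $z^i(c+z\cdots)$ with $c\neq0$. For large $n$ its value lies in $p^{i(n-m_1)}c\,(1+p\mathcal V)$. Hence one fixed minor $\delta(n)$ has the least valuation for all large $n$. This gives $c_n=\beta n+\beta'$. It also shows that the image of $p^{-c_n}\delta(n)$ in $\kappa^\times$ does not depend on $n$.

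\emph{Lower bound.} Put $G'=G(n)/b^LG(n)$. It is killed by $q^C$, and $G'\otimes_{\Lambda'}\mathcal V=G(n)_\qq$. View $G'$ as a module over $\Lambda((\Gamma')^q)$. Its length at the prime $(p)$ is then $c_nq^r$, so its zeroth Fitting ideal is contained in $(p^{c_nq^r})$. Base change along the augmentation gives
\[
\ell(G'/I_n(\Gamma')G')\geq c_nq^r.
\]

\emph{Upper bound.} Take $j>\beta$, so that $L>c_n$. Choose vectors $e_i\in B^{\oplus a}$ whose projections form a $\mathcal V$-basis of $B_2^{\oplus a}$. Let $A(n)$ be the square matrix over $\Lambda'$, of fixed size $a'$, whose columns are the columns defining $\delta(n)$ and the vectors $b^Le_i$. Modulo $p^L$, it is block triangular with respect to $B_1^{\oplus a}\oplus B_2^{\oplus a}$. Thus
\[
\det A(n)\equiv u_0u_1^L\,\delta(n)\pmod{p^L\mathcal V}
\]
for fixed units $u_0,u_1$ of $\mathcal V$. Consequently $\det A(n)=p^{c_n}g_n$ with $g_n\in\Lambda'$, and the image of $g_n$ in $\kappa$ is a fixed non-zero element times $\overline u_1^{\,L}$. Taking numerators, we find a fixed $g\in\Lambda'\setminus p\Lambda'$ such that $g_n$ divides $g^{L+1}$ modulo $p$. For every character $\chi$ of $\Gamma'$, we therefore have
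\[
\min\big(1,v(g_n(\chi))\big)\leq(L+1)\min\big(1,v(g(\chi))\big).
\]

The module $(G'/I_n(\Gamma')G')\otimes R$ is a quotient of the cokernel of $A(n)+xp^L\,\mathrm{Id}$ on $\overline B^{\oplus a}\otimes R$. At a character $\chi$, the determinant of this matrix is a polynomial in $x$ with constant term $p^{c_n}g_n(\chi)$ and leading coefficient $p^{La'}$. Using \eqref{small_sum} for $\Gamma'$, we obtain
\begin{align*}
\ell(G'/I_n(\Gamma')G')&\leq\sum_{\chi\in\widehat{\Gamma'}_n}\min\big(c_n+v(g_n(\chi)),\,La'\big)\\
&\leq c_nq^r+a'L(L+1)\sum_{\chi\in\widehat{\Gamma'}_n}\min\big(1,v(g(\chi))\big)=c_nq^r+O(n^3q^{r-1}).
\end{align*}
The last error term is $O(q^r)$.
\end{proof}

\end{document}
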